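\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The optimal orthonormal Strichartz inequality on the torus]
{The optimal exponent in the orthonormal Strichartz inequality on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the orthonormal Strichartz inequality on $\T^d$ with loss $N^\rho$ and with the optimal
summability exponent $\alpha=d/(d-\rho)$, for every admissible pair $(p,q)$ with $q<\infty$ and every
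$\max(0,\frac1p-\frac1q)<\rho\le d$. This answers Nakamura's questions on the endpoint exponent and,
for his loss $N^{1/p}$, on the region beyond the critical point. We also find the exact order of the
best constant whenever $p\ge q$ and $\alpha>1$. The extension to all $\rho>0$ is shown to be
equivalent to the mixed norm Strichartz conjecture for one function, which we do not prove.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\geq1$. A pair $p,q\in[1,\infty]$ is called admissible if $\frac2p+\frac dq=d$ and
$(p,q,d)\ne(1,\infty,2)$. For such a pair, the Strichartz inequality on $\mathbb R^d$ controls the
density $|e^{it\Delta}f|^2$ in $L^p_tL^q_x$ by $\|f\|_{L^2}^2$. Frank--Lewin--Lieb--Seiringer
\cite{FLLS} and Frank--Sabin \cite{FS} extended it to the densities
$\sum_j\lambda_j|e^{it\Delta}f_j|^2$ of orthonormal systems; see \cite{GHT} for the present state of
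that theory. This paper concerns the periodic problem. We recall what is known for orthonormal
systems and for one function before stating our results.

Throughout, $X\lesssim Y$ means $X\le cY$, where $c$ may depend on $d$, on the exponents and on small
parameters such as $\eps$, but not on $N$ or on the functions. We write $X\sim Y$ if
$X\lesssim Y\lesssim X$, and $s_+=\max(s,0)$.

\subsection{Orthonormal Strichartz inequality on $\T^d$}
Let $\T=\mathbb R/\Z$, and normalise time so that the flow has period one. Let $P_{\le N}$ be the
projection onto the frequencies in $[-N,N]^d$. Nakamura \cite{Nak} asked for the largest $\alpha$
such that
\begin{equation}\label{e:ONS}
\Big\|\sum_j\lambda_j|e^{it\Delta}P_{\le N}f_j|^2\Big\|_{L^p_tL^q_x(\T^{d+1})}
\lesssim N^\rho\|\lambda\|_{\ell^\alpha}
\end{equation}
holds for all $N\ge1$, all $\lambda$ and all orthonormal systems $(f_j)_j$ in $L^2(\T^d)$, given
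$\rho>0$ and an admissible pair. Put
\[
\alpha(\rho)=\frac d{d-\rho},\qquad p_*=\frac{d+2}d,
\]
and mark the following points in the $(\frac1q,\frac1p)$ plane:
\[
A=\Big(\frac{d-1}{d+1},\frac d{d+1}\Big),\qquad B=(1,0),\qquad C=\Big(\frac{d-2}d,1\Big).
\]
For $d=1$ we set $C=A$. For admissible pairs one has $\alpha(1/p)=\frac{2q}{q+1}$.

\begin{theorem}[\cite{Nak,WZZ}]\label{t:known}
Let $(p,q)$ be admissible and $0<\rho\le d$.
\begin{enumerate}
\item The inequality \eqref{e:ONS} fails if $\alpha>\alpha(\rho)$.
\item It holds with $\rho=\frac1p$ and $\alpha=\frac{2q}{q+1}$ on $(A,B]$, and also at $A$ if $d=1$.
\item It holds if $q\le p_*$ and $\alpha<\alpha(\rho)$.
\item If $d\ge2$, it holds on $[A,C)$ with $\rho=\frac1p$ and $\alpha<p$.
\end{enumerate}
\end{theorem}

Two questions were left open in \cite{Nak}. One is the endpoint $\alpha=\alpha(\rho)$ in (3), for
$\rho<\frac1p$. The other is the optimal exponent on $[A,C]$ when $d\ge2$. Wang--Zhang--Zhang
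\cite{WZZ} proved (4) on every compact manifold and showed that it cannot be improved on the sphere.
On $\T^d$ with $d\ge5$ they enlarged the range in (4), within $\alpha<\frac{d+1}d$, and they noted that
the conjecture \eqref{e:conj} below would give all $\alpha<\frac{d+1}d$. Ji--Xu--Zhang \cite{JXZ}
extended these results to pairs off the admissible line. Hadama--Rout \cite{HR} obtained better
estimates on the circle after subtracting the mean of the density.

\subsection{Strichartz inequality for one function}
The case $\alpha=1$ of \eqref{e:ONS} is the inequality for a single function. We shall use the
following consequence of decoupling.

\begin{theorem}[Bourgain--Demeter {\cite[Theorem 2.4]{BD}}]\label{t:BD}
For every $\eps>0$,
\[
\|e^{it\Delta}P_{\le N}f\|_{L^{2p_*}(\T^{d+1})}\lesssim N^\eps\|f\|_{L^2(\T^d)}.
\]
\end{theorem}

The cases $d=1,2$ go back to Bourgain \cite{Bou}, and the sharp logarithmic loss is now known in these
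dimensions \cite{DFGGL,HK,LY}. It is conjectured that for every admissible pair and every $\eps>0$,
\begin{equation}\label{e:conj}
\big\||e^{it\Delta}P_{\le N}f|^2\big\|_{L^p_tL^q_x(\T^{d+1})}\lesssim N^\eps\|f\|^2_{L^2(\T^d)}.
\end{equation}
This follows from Theorem \ref{t:BD} if $q\le p_*$, and it is open if $q>p_*$; see \cite{BKNO,WZZ}.

\subsection{Main results}
Our first theorem covers both questions.

\begin{theorem}\label{t:adm}
Let $d\ge1$, let $(p,q)$ be admissible with $q<\infty$, and let
\[
\Big(\frac1p-\frac1q\Big)_+<\rho\le d .
\]
Then \eqref{e:ONS} holds if and only if $\alpha\le\alpha(\rho)$.
\end{theorem}

For $q\le p_*$ every $\rho\in(0,d]$ is allowed, so Nakamura's problem is completely solved there. On
$[A,C]$ we may take $\rho=\frac1p$. Thus, for $d\ge2$, the optimal exponent is $\frac{2q}{q+1}$ at
every admissible pair. On $(A,C]$ this is larger than the exponent $\frac{d+1}d$ that was expected in
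\cite{JXZ,WZZ}. At the Keel--Tao endpoint $C$ it equals $\frac d{d-1}$, whereas only $\alpha=1$ is
possible on $\mathbb R^d$.

Theorem \ref{t:adm} is a special case of a result for arbitrary exponents. Let $\bC_N(p,q,\alpha)$ be
the least constant that can replace $N^\rho$, together with the implicit constant, in \eqref{e:ONS}.
Define
\[
\rho_0=\max\Big\{d-\frac d\alpha,\ d-\frac dq-\frac2p,\ d-\frac dq-\frac2\alpha\Big\},\qquad
\rho_1=\Big(\frac d2-\frac{d+2}{2q}\Big)_+ .
\]

\begin{theorem}\label{t:main}
Let $d\ge1$ and $p,q,\alpha\in[1,\infty]$.
\begin{enumerate}
\item For every $\eps>0$,
$N^{\rho_0}\lesssim\bC_N(p,q,\alpha)\lesssim N^{\max(\rho_0,\rho_1)+\eps}$.
\item Suppose that $\rho_0>\rho_1$, and that $q<\infty$ or $d\ge3$. Then
$\bC_N(p,q,\alpha)\sim N^{\rho_0}$.
\end{enumerate}
\end{theorem}

The conclusion of (2) can fail for $d=2$ and $q=\infty$; see the remark after Lemma \ref{l:nec}. The
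number $\rho_1$ plays no role when $p\ge q$.

\begin{corollary}\label{c:diag}
If $q\le\max(p,p_*)$ and $\rho_0>0$, then $\bC_N(p,q,\alpha)\sim N^{\rho_0}$. In particular,
\[
\bC_N(p,p,\alpha)\sim N^{d-\frac d\alpha}+N^{d-\frac{d+2}p}\qquad(1\le p\le\infty,\ 1<\alpha\le\infty).
\]
\end{corollary}

On the circle the threshold can be lowered, and $q=\infty$ can be included.

\begin{theorem}\label{t:1d}
Let $d=1$.
\begin{enumerate}
\item Let $(p,q)=(3,\infty)$ and $\frac13<\rho\le1$. Then \eqref{e:ONS} holds if and only if
$\alpha\le\alpha(\rho)$. For $\rho<\frac13$ it fails for every $\alpha$.
\item Let $(p,q)$ be admissible, $3<q\le\infty$ and $\frac13-\frac1q<\rho\le1$. Then \eqref{e:ONS}
holds if and only if $\alpha\le\alpha(\rho)$.
\end{enumerate}
\end{theorem}

The case $\rho=\frac12$ of (1) strengthens the $L^2_tL^\infty_x$ estimate of \cite[Theorem 1.6]{Nak}.
For $\alpha<\alpha(\rho)$, Theorem \ref{t:1d} can also be deduced from the $L^3$ estimate of \cite{HR}
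and Bernstein's inequality, so what is new here is the endpoint.

One would like to have Theorem \ref{t:adm} for all $\rho>0$ also when $q>p_*$. We do not prove this.
Proposition \ref{p:equiv} shows that it is equivalent to \eqref{e:conj}.

To prove Theorem \ref{t:main} we run the circle method in Schatten spaces. The decomposition of the
kernel, the subtraction of its mean and the use of moments of a truncated divisor function come from
Bourgain's work on one function \cite{Bou}; see also Killip--Vi\c san \cite{KV}. Interpolation between
operator and Hilbert--Schmidt bounds is the method of \cite{FS}. To reach the endpoint we treat large
and small singular values separately. The small ones are controlled by removing the diagonal of the
relevant matrix, an idea used on the circle in \cite{Nak,HR}. Theorem \ref{t:1d} rests on a different
argument, an average over prime moduli. It is a one-step variant of the high-low method of
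Guth--Maldague--Wang \cite{GMW}, in the arithmetic form of \cite{GLY,DFGGL}.

Section 2 sets up the dual formulation. Section 3 contains the proofs of Theorems \ref{t:adm} and
\ref{t:main} and of Corollary \ref{c:diag}. Section 4 treats the circle, and Section 5 discusses the
remaining range of $\rho$.

\section{Preliminaries}

We may assume that $N$ is a large integer. Write $e(s)=e^{2\pi is}$, $S_N=\Z^d\cap[-N,N]^d$ and
\[
\EE_Na(x,t)=\sum_{n\in S_N}a(n)e(x\cdot n+t|n|^2).
\]
We denote by $\CC^r$ the Schatten classes and by $\mu_1\ge\mu_2\ge\cdots$ the singular values; see
\cite{Sim} for their standard properties. Let $\Gamma_V=\EE_N^*V\EE_N$, acting on $\ell^2(S_N)$. The
duality principle \cite{FLLS,FS} reads
\begin{equation}\label{e:dual}
\bC_N(p,q,\alpha)=\sup\big\{\|\Gamma_V\|_{\CC^{\alpha'}}:\ V\ge0\text{ bounded},\
\|V\|_{L^{p'}_tL^{q'}_x}\le1\big\}.
\end{equation}
In particular, it suffices to test \eqref{e:ONS} on systems with frequencies in $S_N$. We use the
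coordinates
\[
(u,v,w)=\Big(\frac1{p'},\frac1{q'},\frac1{\alpha'}\Big)\in[0,1]^3,
\]
in which
\begin{equation}\label{e:rho}
\rho_0=\max\{dw,\ 2\max(u,w)+dv-2\},\qquad \rho_1=\Big(\frac{d+2}2v-1\Big)_+ .
\end{equation}
By H\"older's inequality, $\bC_N$ is nondecreasing in each of $u,v,w$ and is log-convex in $(u,v,w)$.
Plancherel's theorem gives $\bC_N(\infty,1,1)\le1$, and Bessel's inequality gives
$\bC_N(\infty,\infty,\infty)\le(2N+1)^d$. Hence
\begin{equation}\label{e:trivial}
\bC_N\lesssim N^{dw}\qquad\text{if }w\ge v .
\end{equation}

Fix a smooth even function $\eta:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in
$[-2,2]$. Put $\psi(n)=\prod_{i=1}^d\eta(n_i/N)$ and
\[
K(x,t)=\sum_{n\in\Z^d}\psi(n)e(x\cdot n+t|n|^2).
\]

\begin{lemma}[Weyl's bound; {\cite[Lemma 3.18]{Bou}, \cite[Lemma 2.2]{KV}}]\label{l:weyl}
If $1\le r<N$, $(b,r)=1$ and $|t-\frac br|\le\frac1{rN}$, then
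\[
\sup_x|K(x,t)|\lesssim\Big(\frac r{N^2}+r\Big|t-\frac br\Big|\Big)^{-d/2}.
\]
\end{lemma}

For a bounded sequence $m$ on $\Z$, let $T[m]$ be the Fourier multiplier on $\T^{d+1}$ with symbol
$\psi(n)m(\tau-|n|^2)$. For $\beta\in L^\infty(\T)$ put $T_\beta=T[\widehat\beta]$, which is
convolution with $\beta(t)K(x,t)$. The constant function $\beta=1$ gives
$\EE_N\EE_N^*\le T_1\le\EE_{2N}\EE_{2N}^*$. Therefore
\begin{equation}\label{e:sing}
\mu_k(\Gamma_V)=\mu_k(W\EE_N\EE_N^*W)\le\mu_k(WT_1W),\qquad W=V^{1/2}.
\end{equation}
Define
\[
\|T\|_{u,v,w}=\sup\big\{\|W_1TW_2\|_{\CC^{1/w}}:\ W_i\text{ bounded},\
\|W_i\|_{L^{2/u}_tL^{2/v}_x}\le1\big\}.
\]
This is a norm in $T$. It is nondecreasing in each index, and by complex interpolation it is
log-convex in $(u,v,w)$. By \eqref{e:dual} and \eqref{e:sing}, $\bC_N\le\|T_1\|_{u,v,w}$. We need the
six points
\begin{gather*}
Z_0=(0,0,0),\quad Z_1=(1,0,0),\quad Z_2=(0,1,0),\\
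Z_3=(\tfrac12,1,\tfrac12),\quad Z_4=(1,1,\tfrac12),\quad Z_*=(\tfrac2{d+2},\tfrac2{d+2},0).
\end{gather*}

\begin{lemma}\label{l:basic}
Let $(s_2,s_3,s_4)=(1,2,\infty)$.
\begin{enumerate}
\item We have $\|T[m]\|_{Z_0}\le\|m\|_{\ell^\infty}$, $\|T_\beta\|_{Z_1}\le\|\beta\|_{L^\infty}$, and
\[
\|T_\beta\|_{Z_i}\le\|\beta K\|_{L^{s_i}_tL^\infty_x}\qquad(i=2,3,4).
\]
\item If $|m|\le m'$ pointwise, then $\|T[m]\|_{u,v,w}\le\|T[m']\|_{u,v,w}$.
\item $\|T_1\|_{Z_*}\lesssim N^\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound at $Z_0$ is Plancherel's theorem. Next, $T_\beta$ maps $L^1_tL^2_x$ to $L^\infty_tL^2_x$
with norm at most $\|\beta\|_{L^\infty}$. It also maps $L^2_tL^1_x$ to $L^2_tL^\infty_x$ with norm at
most $\|\beta K\|_{L^1_tL^\infty_x}$. H\"older's inequality gives the bounds at $Z_1$ and $Z_2$. Finally,
\[
\|W_1T_\beta W_2\|_{\CC^2}^2\le\iint\|W_1(t)\|_{L^2_x}^2\,\|(\beta K)(t-t')\|_{L^\infty_x}^2\,
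\|W_2(t')\|_{L^2_x}^2\,\mathrm dt\,\mathrm dt',
\]
and Young's inequality gives the bounds at $Z_3$ and $Z_4$.

(2) Write $T[m]=T[m']^{1/2}UT[m']^{1/2}$ with $U$ a contraction. H\"older's inequality for Schatten
norms gives
\[
\|W_1T[m]W_2\|_{\CC^{1/w}}^2\le\|W_1T[m']\overline{W_1}\|_{\CC^{1/w}}\,
\|\overline{W_2}T[m']W_2\|_{\CC^{1/w}} .
\]

(3) By Theorem \ref{t:BD}, $T_1$ maps $L^{(2p_*)'}$ to $L^{2p_*}$ with norm $\lesssim N^\eps$. Now apply
H\"older's inequality with $W_i\in L^{d+2}$.
\end{proof}

\section{Proof of Theorems \ref{t:adm} and \ref{t:main}}

\subsection{The lower bound}

\begin{lemma}\label{l:nec}
We have $\bC_N(p,q,\alpha)\gtrsim N^{\rho_0}$.
\end{lemma}

\begin{proof}
In each example the nonzero $\lambda_j$ equal $1$. As in \cite{Nak}, the system
$(\one_{\{n\}})_{n\in S_N}$ has density $\#S_N$, which gives $\bC_N\gtrsim N^{d-d/\alpha}$. The single
function $(\#S_N)^{-1/2}\one_{S_N}$ has density $\gtrsim N^d$ when $N|x|$ and $N^2|t|$ are small, which
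gives $\bC_N\gtrsim N^{d-d/q-2/p}$.

For the third term, let $a_j$ be the normalised indicator of $\Sigma_j=\{n\in\Z^d:|n|^2=j\}$, for those
$0\le j\le N^2$ with $\Sigma_j\neq\emptyset$. If $N|x|$ is small, then
$|\EE_Na_j(x,t)|^2\gtrsim\#\Sigma_j$ for every $t$, so the density is $\gtrsim N^d$. There are at most
$N^2+1$ functions, whence $\bC_N\gtrsim N^{d-d/q-2/\alpha}$.
\end{proof}

\begin{remark}
For $d=2$ the last system has only $o(N^2)$ members, by Landau's theorem on sums of two squares. If
$q=\infty$ and $p\le\alpha<\infty$, it follows that $N^{-\rho_0}\bC_N\to\infty$.
\end{remark}

\subsection{Decomposition of the kernel}
Let $R,L\in\{1,2,4,\dots\}$ satisfy $RL\le N/100$. To such a pair we attach
\[
M=RL,\qquad\omega=\frac L{N^2},\qquad\sigma=R\omega=\frac M{N^2}.
\]
Note that $\sigma\le1/N$ and $R\sigma\le1$, and that there are $O(\log^2N)$ pairs. Let
$\eta_1(t)=\eta(N^2t)$, and let $\eta_L(t)=\eta(t/\omega)-\eta(2t/\omega)$ for $L\ge2$. Define the
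periodic functions
\[
\beta_{R,L}(t)=\sum_{R\le r<2R}\ \sum_{b\in\Z,\ (b,r)=1}\eta_L\Big(t-\frac br\Big),\qquad
\beta_*=1-\sum_{R,L}\beta_{R,L}.
\]
After summation in $L$, the bump at $b/r$ equals $1$ for $|t-b/r|\le1/(200rN)$ and vanishes for
$|t-b/r|\ge1/(25rN)$. All $r\le N/200$ occur, and no $r\ge N/50$ does. These bumps have disjoint
supports, of total measure less than $\frac12$ in $\T$. Hence $\beta_{R,L}$ and $\beta_*$ take values in
$[0,1]$, and $\widehat{\beta_*}(0)\ge\frac12$.

The support of $\beta_{R,L}$ has measure $\lesssim R^2\omega=R\sigma$. Lemma \ref{l:weyl}, combined with
Dirichlet's approximation theorem in the case of $\beta_*$, gives
\begin{equation}\label{e:kernel}
\|\beta_{R,L}K\|_{L^s_tL^\infty_x}\lesssim\sigma^{-d/2}(R\sigma)^{1/s},\qquad
\|\beta_*K\|_{L^\infty}\lesssim N^{d/2}.
\end{equation}

Let $\nu(j)$ be the number of integers $1\le k<2R$ that divide $j$. The Ramanujan sum
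$\sum_{b\bmod r,\,(b,r)=1}e(bj/r)$ has modulus at most $\sum_{k\mid(r,j)}k$. Summing this over
$R\le r<2R$ gives at most $2R\nu(j)$. Since $|\widehat{\eta_L}(j)|\lesssim\omega(1+\omega|j|)^{-2}$, we get
\begin{equation}\label{e:fourier}
|\widehat{\beta_{R,L}}(j)|\lesssim\sigma\,\nu(j)\,(1+\omega|j|)^{-2}\qquad(j\in\Z).
\end{equation}
By the divisor bound,
\begin{equation}\label{e:nonzero}
|\widehat{\beta_{R,L}}(j)|\lesssim\sigma N^\eps,\qquad|\widehat{\beta_*}(j)|\lesssim N^{-1+\eps}
\qquad(j\ne0).
\end{equation}
The zeroth coefficient is larger, and we remove it. Put
\[
c_{R,L}=\frac{\widehat{\beta_{R,L}}(0)}{\widehat{\beta_*}(0)},\qquad
\widetilde\beta_{R,L}=\beta_{R,L}-c_{R,L}\beta_* .
\]
Then $0\le c_{R,L}\lesssim R\sigma$ and $\sum c_{R,L}\le1$, and
\begin{equation}\label{e:decomp}
T_1=\sum_{R,L}T_{\widetilde\beta_{R,L}}+\Big(1+\sum_{R,L}c_{R,L}\Big)T_{\beta_*}.
\end{equation}

\subsection{The major arcs}
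Set
\[
E=u+\frac{dv}2-1,\qquad E_1=E+(v-u)_+=\max\Big(E,\ \frac{d+2}2v-1\Big),
\]
and, for a pair $R,L$,
\[
\Theta(u,v)=\sigma^{-E}R^{(v-u)_+}.
\]
Since $1\le R\le M\le N$, we have
\begin{equation}\label{e:Theta}
\Theta(u,v)\le N^{2E}M^{E_1-2E}\le N^{\max(2E,E_1)}.
\end{equation}
Let $\Theta_i$ be the value of $\Theta$ at the first two coordinates of $Z_i$. Thus
\[
\Theta_0=\sigma,\qquad\Theta_1=1,\qquad\Theta_i=\sigma^{-d/2}(R\sigma)^{1/s_i}\quad(i=2,3,4).
\]
The graph of $w=\min(u,\frac v2)$ over $[0,1]^2$ consists of the triangles $Z_0Z_2Z_3$, $Z_0Z_3Z_4$ and
$Z_0Z_4Z_1$. They lie over the regions $u\le\frac v2$, $\frac v2\le u\le v$ and $v\le u$, on each of
which $\log\Theta$ is affine. Write $(u,v,\min(u,\frac v2))=\sum_i\theta_iZ_i$ as a convex combination of
the vertices of its triangle. Log-convexity and monotonicity give
\begin{equation}\label{e:interp}
\|T\|_{u,v,w}\le\Theta(u,v)\prod_{i=0}^4\Big(\frac{\|T\|_{Z_i}}{\Theta_i}\Big)^{\theta_i}
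\qquad\text{if }w\le\min\Big(u,\frac v2\Big).
\end{equation}
Here $\theta_2+\theta_3+\theta_4=v$, and $\theta_2=0$ if $u\ge\frac v2$.

\begin{proposition}\label{p:major}
If $w\le\min(u,\frac v2)$, then $\|T_{\widetilde\beta_{R,L}}\|_{u,v,w}\lesssim N^\eps\Theta(u,v)$.
\end{proposition}

\begin{proof}
The function $\widetilde\beta_{R,L}$ is bounded and has mean zero. By \eqref{e:nonzero}, its other
Fourier coefficients are $\lesssim\sigma N^\eps+R\sigma N^{-1+\eps}\lesssim\sigma N^\eps$. By
\eqref{e:kernel}, for $i=2,3,4$,
\[
\|\widetilde\beta_{R,L}K\|_{L^{s_i}_tL^\infty_x}\lesssim\Theta_i+R\sigma N^{d/2}\lesssim\Theta_i .
\]
Now apply Lemma \ref{l:basic}(1) and \eqref{e:interp}.
\end{proof}

For small $M$ the loss $N^\eps$ can be replaced by a small power of $M$, and the mean need not be removed.

\begin{proposition}\label{p:small}
Let $w\le\min(u,\frac v2)$, $E>0$ and $\kappa>0$. There is $\delta>0$ such that
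\[
\|T_{\beta_{R,L}}\|_{u,v,w}\lesssim M^\kappa\Theta(u,v)\qquad\text{whenever }M\le N^\delta .
\]
\end{proposition}

\begin{proof}
The assumption $E>0$ implies $v>0$. If $d=1$ it also implies $u>1-\frac v2\ge\frac v2$, so that
$\theta_2=0$. In this proof we therefore omit the index $i=2$ when $d=1$. With this convention,
$ds_i\ge2$ for all indices $i\ge2$ under consideration.

Choose an integer $D$ with $\kappa(D-1)\ge2+\frac d2+\frac1v$, and let $\delta=\frac1{4D}$. Split
\[
\widehat{\beta_{R,L}}=m_1+m_2,\qquad m_2=\widehat{\beta_{R,L}}\,\one_{\{\nu>M^\kappa\}} .
\]
We claim that
\begin{equation}\label{e:bad}
\|T[m_2]\|_{Z_i}\lesssim M^{-1/v}\Theta_i\qquad(i\ge1).
\end{equation}
Assume this for the moment. By \eqref{e:fourier}, $|m_2|\lesssim R\sigma\le M\Theta_0$. Since
$\theta_2+\theta_3+\theta_4=v$, the inequality \eqref{e:interp} gives
$\|T[m_2]\|_{u,v,w}\lesssim\Theta(u,v)$. Next, $|m_1|\lesssim M^\kappa\Theta_0$. Moreover
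$T[m_1]=T_{\beta_{R,L}}-T[m_2]$ has norm $\lesssim\Theta_i$ at $Z_i$ for $i\ge1$, by Lemma
\ref{l:basic}(1), \eqref{e:kernel} and \eqref{e:bad}. So \eqref{e:interp} gives
$\|T[m_1]\|_{u,v,w}\lesssim M^\kappa\Theta(u,v)$, and the proposition follows.

To prove \eqref{e:bad}, let
\[
\phi(s)=\Big(\frac{\sin\pi s}{\pi s}\Big)^2+\Big(\frac{\cos\pi s}{\pi(s+\frac12)}\Big)^2 .
\]
Then $\phi(s)\sim(1+|s|)^{-2}$, and the inverse Fourier transform $\check\phi$ is bounded and supported in
$[-1,1]$. For an integer $\ell\ge1$ put
\[
\pi_\ell(t)=\frac1{\ell\omega}\sum_{b\in\Z}\check\phi\Big(\frac{t-b/\ell}\omega\Big),\qquad
\text{so that}\qquad\widehat{\pi_\ell}(j)=\one_{\ell\mid j}\,\phi(\omega j).
\]
By \eqref{e:fourier},
\begin{equation}\label{e:majorant}
|m_2(j)|\lesssim\sigma M^{-\kappa(D-1)}\nu(j)^D\phi(\omega j)
=\sigma M^{-\kappa(D-1)}\sum_{1\le k_1,\dots,k_D<2R}\widehat{\pi_{[k_1,\dots,k_D]}}(j),
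\end{equation}
where the bracket denotes the least common multiple.

Each $\ell=[k_1,\dots,k_D]$ satisfies $\ell\le(2R)^D\le2^DN^{1/4}$, while $\omega\le N^{-7/4}$. So
$\ell<N$ and $\omega\le1/(\ell N)$. Consequently $|\pi_\ell|\lesssim1/(\ell\omega)$, and Lemma
\ref{l:weyl} applies on each bump of $\pi_\ell$. For $r\mid\ell$, at most $r$ of the centres
$b/\ell\in\T$ have reduced denominator $r$, and $|K|\lesssim N^dr^{-d/2}$ on the corresponding bumps.
Let $\mathsf d(\ell)$ be the number of divisors of $\ell$. If $ds\ge2$, we obtain
\[
\|\pi_\ell K\|_{L^s_tL^\infty_x}\lesssim\frac1{\ell\omega}\sum_{r\mid\ell}(r\omega)^{1/s}N^dr^{-d/2}
\le\frac{\mathsf d(\ell)}\ell N^d\omega^{\frac1s-1}.
\]
The divisor bound $\mathsf d(\ell)^{D+1}\lesssim\ell^{1/D}$ gives
\[
\sum_{k_1,\dots,k_D<2R}\frac{\mathsf d([k_1,\dots,k_D])}{[k_1,\dots,k_D]}
\le\sum_{\ell\le(2R)^D}\frac{\mathsf d(\ell)^{D+1}}\ell\lesssim R .
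\]
We now apply parts (2) and (1) of Lemma \ref{l:basic} to \eqref{e:majorant}. Since $\sigma=R\omega$, this
yields $\|T[m_2]\|_{Z_1}\lesssim M^{-\kappa(D-1)}R^2$ and
\[
\|T[m_2]\|_{Z_i}\lesssim M^{-\kappa(D-1)}R^2N^d\omega^{1/s_i}\qquad(i\ge2).
\]
Finally $\Theta_1=1$, and $\Theta_i\ge N^dM^{-d/2}\omega^{1/s_i}$ for $i\ge2$. So \eqref{e:bad} follows
from the choice of $D$.
\end{proof}

\subsection{The minor arcs}

\begin{proposition}\label{p:minor}
If $w\le\frac12$, then $\|T_{\beta_*}\|_{u,v,w}\lesssim N^{\max(dw,E_1)+\eps}$.
\end{proposition}

\begin{proof}
At $Z_*$ we have $\Theta=1$ for all $R,L$. Hence \eqref{e:decomp}, Lemma \ref{l:basic}(3) and Proposition
\ref{p:major} give $\|T_{\beta_*}\|_{Z_*}\lesssim N^\eps$. Also $\|T_{\beta_*}\|_{Z_1}\le1$ and
$\|T_{\beta_*}\|_{Z_4}\lesssim N^{d/2}$. The triangle $Z_*Z_1Z_4$ is the set of points with $v\le u\le1$
and $dw=E\ge0$. By log-convexity, $\|T_{\beta_*}\|_{u,v,w}\lesssim N^{dw+\eps}$ on this triangle.

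For a general point, move along the segment from $(\max(u,v),v)$ to $(1,1)$. The value of $E$ runs from
$E_1$ to $\frac d2$. At some point $(u',v')$ it therefore equals $\max(dw,E_1)$. Put
$w'=\max(dw,E_1)/d$. Then $(u',v',w')$ lies in the triangle and dominates $(u,v,w)$ in each coordinate,
so monotonicity finishes the proof.
\end{proof}

\subsection{The small singular values}
The next lemma will remove the factor $N^\eps$ from Proposition \ref{p:minor}. For $k_0\geq1$ we use the
norm
\[
\|X\|_{w;k_0}=\big\|(\mu_k(X))_{k\le k_0}\big\|_{\ell^{1/w}} .
\]
By H\"older's inequality,
\begin{equation}\label{e:kyfan}
\|X\|_{w;k_0}\le k_0^{\,w-w'}\|X\|_{\CC^{1/w'}}\qquad(0\le w'\le w).
\end{equation}

\begin{lemma}\label{l:tail}
Let $u,v<1$. There is $\delta_0\in(0,1]$ such that, with $k_0=N^{d-\delta_0}$,
\[
\|\Gamma_V\|_{\CC^{1/w}}\lesssim\|\Gamma_V\|_{w;k_0}+N^{dw}\|V\|_{L^{1/u}_tL^{1/v}_x}.
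\]
\end{lemma}

\begin{proof}
The matrix $\Gamma_V$ has entries $\widehat V(n-n',|n|^2-|n'|^2)$ for $n,n'\in S_N$. Thus
$\Gamma_V'=\Gamma_V-\widehat V(0,0)I$ has zero diagonal. Given $h\ne0$ and $\tau$, the equation
$|n'+h|^2-|n'|^2=\tau$ confines $n'$ to a hyperplane, so it has at most $(2N+1)^{d-1}$ solutions in
$S_N$. Hence
\[
\|\Gamma_V'\|_{\CC^2}\lesssim N^{\frac{d-1}2}\|V\|_{L^2}.
\]
Also $\|\Gamma_V'\|_{\CC^1}\lesssim N^d\|V\|_{L^1}$, because $\Gamma_V$ is the integral of $V$ against
positive rank one operators of trace $\#S_N$. Put $s=\min(2,\frac1u,\frac1v)$ and $\delta_0=s-1$.
Interpolation gives $\|\Gamma_V'\|_{\CC^s}\lesssim N^{(d-\delta_0)/s}\|V\|_{L^s}$. So for $k>k_0$,
\[
\mu_k(\Gamma_V)\le|\widehat V(0,0)|+k^{-1/s}\|\Gamma_V'\|_{\CC^s}\lesssim\|V\|_{L^s}
\le\|V\|_{L^{1/u}_tL^{1/v}_x}.
\]
There are at most $(2N+1)^d$ such singular values, and the lemma follows.
\end{proof}

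\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
The lower bounds are Lemma \ref{l:nec}. Replacing $u$ by $\max(u,w)$ does not decrease $\bC_N$, and by
\eqref{e:rho} it changes neither $\rho_0$ nor $\rho_1$. So we assume $u\ge w$, and then
$\rho_0=\max(dw,2E)$. If $w\ge v$, the upper bounds follow from \eqref{e:trivial}. Two cases remain.

\smallskip
\emph{Case 1: $w\le\frac v2$.} By \eqref{e:decomp}, \eqref{e:Theta} and Propositions \ref{p:major} and
\ref{p:minor},
\[
\bC_N\le\|T_1\|_{u,v,w}\lesssim N^{\max(dw,2E,E_1)+\eps}=N^{\max(\rho_0,\rho_1)+\eps}.
\]
This proves (1).

Now suppose $\rho_0>\rho_1$. Then $\rho_0>0$ and $\rho_0\geq 2E$, so $E_1<\rho_0$. We first show that
\begin{equation}\label{e:split}
T_1=T'+cT_{\beta_*},\qquad\|T'\|_{u,v,w}\lesssim N^{\rho_0},\qquad1\le c\le2 .
\end{equation}
If $2E<\rho_0$, take $T'=\sum T_{\widetilde\beta_{R,L}}$ and use Proposition \ref{p:major} and
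\eqref{e:Theta} with $\eps$ small. If $2E=\rho_0$, then $E>0$ and $\kappa=(2E-E_1)/2>0$, and
\eqref{e:Theta} reads $\Theta\le N^{\rho_0}M^{-2\kappa}$. With $\delta$ from Proposition \ref{p:small},
take
\[
T'=\sum_{RL\le N^\delta}T_{\beta_{R,L}}+\sum_{RL>N^\delta}T_{\widetilde\beta_{R,L}} .
\]
Propositions \ref{p:small} and \ref{p:major}, the latter with $\eps=\delta\kappa$, bound every term by a
constant times $N^{\rho_0}(RL)^{-\kappa}$. This is summable over dyadic $R$ and $L$, so \eqref{e:split}
holds.

If $dw<\rho_0$, then \eqref{e:split} and Proposition \ref{p:minor} give $\bC_N\lesssim N^{\rho_0}$.

Suppose instead that $dw=\rho_0$. Then $v<1$, since $v=1$ would give $dw\le\frac d2=\rho_1$. Also $u<1$,
since $u=1$ would give $\rho_0\ge dv\ge2dw$. So Lemma \ref{l:tail} applies. Let $V$ be as in
\eqref{e:dual}, let $W=V^{1/2}$, and put $w'=(E_1)_+/d<w$. By \eqref{e:sing}, \eqref{e:split},
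\eqref{e:kyfan} and Proposition \ref{p:minor} at $(u,v,w')$,
\begin{align*}
\|\Gamma_V\|_{w;k_0}&\le\|WT'W\|_{\CC^{1/w}}+2k_0^{\,w-w'}\|WT_{\beta_*}W\|_{\CC^{1/w'}}\\
&\lesssim N^{dw}+N^{dw-\delta_0(w-w')+\eps}.
\end{align*}
Choosing $\eps<\delta_0(w-w')$, we get $\bC_N\lesssim N^{dw}$ from Lemma \ref{l:tail}. Thus in Case 1
the condition $\rho_0>\rho_1$ alone implies $\bC_N\lesssim N^{\rho_0}$.

\smallskip
\emph{Case 2: $\frac v2<w<v$.} Consider the ray that starts at $(1,1,1)$ and passes through $(u,v,w)$.
The inequalities $u\ge w$ and $v>w$ persist along it. So, beyond $(u,v,w)$, it meets a point
$(u',v',w')$ with $u'\ge w'=\frac{v'}2>0$. The quantities $dw$ and $2E$ both equal $d$ at $(1,1,1)$,
so $\rho_0$ is affine along the ray. Since $\bC_N\lesssim N^d$ at $(1,1,1)$, log-convexity reduces the
bounds $N^{\rho_0+\eps}$ and $N^{\rho_0}$ at $(u,v,w)$ to the same bounds at $(u',v',w')$.

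This last point falls under Case 1, and there $\rho_0\ge\frac{dv'}2\ge\rho_1$. This proves (1). If
$q<\infty$, then $v'<1$ and $\frac{dv'}2>\rho_1$. If $q=\infty$ and $d\ge3$, then $v'=1$ and
$u'\ge\frac12$, so $\rho_0\ge d-1>\frac d2=\rho_1$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:adm}]
For an admissible pair, $\rho_1=(\frac1p-\frac1q)_+$ and $d-\frac dq-\frac2p=0$. We also have
$d-\frac dq-\frac2\alpha\le d-\frac d\alpha$. This is clear for $d\le2$, and for $d\ge3$ it follows
from $\frac dq\ge d-2$. So $\rho_0=d-\frac d\alpha$, which equals $\rho$ when $\alpha=\alpha(\rho)$.
Now apply Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:diag}]
If $q\le p_*$, then $\rho_1=0$. If $p_*<q\le p$, then $\rho_0\ge d-\frac{d+2}q=2\rho_1>\rho_1$. So
Theorem \ref{t:main}(2) applies, except when $p=q=\infty$, where $\rho_0=d$ and the upper bound is
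trivial. For $p=q$, the third term in $\rho_0$ is at most the second if $\alpha\le p$, and at most the
first if $\alpha\ge p$.
\end{proof}

\section{Proof of Theorem \ref{t:1d}}

In this section $d=1$. The main step is the following estimate. Its logarithmic factor involves only the
ratio $N/k$, and this is what gives the endpoint.

\begin{proposition}\label{p:1d}
Let $a_1,\dots,a_k$ be orthonormal in $\ell^2(S_N)$, and let $Y=(2N+1)/k$. Then
$\varrho=\sum_{j\le k}|\EE_Na_j|^2$ satisfies
\[
\|\varrho\|_{L^3_tL^\infty_x(\T^2)}\lesssim k\,Y^{1/3}\log(2Y).
\]
\end{proposition}

\begin{proof}
Put $\gamma_{n,m}=\sum_ja_j(n)\overline{a_j(m)}$, so that $\sum\gamma_{n,n}=\sum|\gamma_{n,m}|^2=k$. Then
\[
\varrho=k+\sum_{0<|h|\le2N}\varrho_h(t)e(hx),\qquad
\varrho_h(t)=\sum_m\gamma_{m+h,m}\,e\big(h(2m+h)t\big).
\]
Each $\varrho_h$ has period $1/|h|$, and $\sum_h\|\varrho_h\|_{L^2}^2\le k$. By Bessel's inequality,
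$\varrho\le kY$. It therefore suffices to prove, for dyadic $16\le\Lambda\le Y$, that
\begin{equation}\label{e:level}
|I_\Lambda|\lesssim\Lambda^{-3}Y\log^2Y,\qquad
I_\Lambda=\{t:2\Lambda k<\|\varrho(\cdot,t)\|_{L^\infty}\le4\Lambda k\}.
\end{equation}

Let $\mathcal P$ be the set of primes in $(\Lambda/6,\Lambda/3]$. These are odd,
$\#\mathcal P\gtrsim\Lambda/\log\Lambda$ by Chebyshev's theorem, and $\sum_{\ell\in\mathcal P}1/\ell\le2$.
Choose an integer $J\lesssim\log Y$ with $2^J/J!\le Y^{-4}$. Call $h$ \emph{bad} if at least $J$ primes of
$\mathcal P$ divide it, and \emph{good} otherwise. The number of bad $h$ with $0<|h|\le2N$ is at most
$4N2^J/J!\le4NY^{-4}$. By the Cauchy--Schwarz inequality, $H=\sum_{h\text{ bad}}|\varrho_h|$ satisfies
$\|H\|_{L^2}^2\le4NY^{-4}k$. Hence
\begin{equation}\label{e:exc}
|\{t:H(t)>k\}|\le2Y^{-3}\le2\Lambda^{-3}.
\end{equation}
Let
\[
U=\{(x,t):\varrho(x,t)>\Lambda k,\ H(t)\le k\}.
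\]

Fix $\ell\in\mathcal P$. Let $F=(\EE_Na_j)_{j\le k}$, a function with values in $\mathbb C^k$, so that
$\varrho=|F|^2$. For $c\in\Z/\ell\Z$, let $F_c$ be the part of $F$ with frequencies $n\equiv c\pmod\ell$.
Then
\[
g:=\sum_c|F_c|^2=k+G_\ell+G_\ell',
\]
where $G_\ell$ and $G_\ell'$ are the sums of $\varrho_h(t)e(hx)$ over the good and the bad nonzero multiples
$h$ of $\ell$, respectively. The functions $g$, $G_\ell$ and $G'_\ell$ are invariant under translation by
$\ell^{-1}\Z^2$. So is the set
\[
\Omega=\{g\ge3k,\ |G_\ell'|\le k\}.
\]
Since $g\ge\varrho/\ell$ and $|G_\ell'|\le H$, we have $U\subset\Omega$. On $\Omega$ we have
$G_\ell\ge g-2k\ge g/3$.

For integers $b,b'$,
\[
\varrho\Big(x+\frac b\ell,t+\frac{b'}\ell\Big)=g(x,t)+\sum_{c\ne c'}\langle F_c,F_{c'}\rangle(x,t)\,
e\Big(\frac{(c-c')b+(c^2-c'^2)b'}\ell\Big).
\]
As $\ell$ is an odd prime, the characters of $(\Z/\ell\Z)^2$ in this sum are distinct and nontrivial. So
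the mean square of the left side over $b,b'$ equals
$g^2+\sum_{c\ne c'}|\langle F_c,F_{c'}\rangle|^2\le2g^2$. By the invariance of $\Omega$,
\[
(\Lambda k)^2|U|\le\int_\Omega\varrho^2\le2\int_\Omega g^2\le18\int_{\T^2}|G_\ell|^2
=18\sum_{h\text{ good},\ \ell\mid h}\|\varrho_h\|_{L^2}^2 .
\]
Now sum over $\ell\in\mathcal P$. Each good $h$ is counted fewer than $J$ times, so
\[
|U|\le\frac{18Jk}{\#\mathcal P\,(\Lambda k)^2}\lesssim\frac{\log^2Y}{\Lambda^3k}.
\]

If $t\in I_\Lambda$, Bernstein's inequality gives $|\partial_x\varrho(\cdot,t)|\lesssim N\Lambda k$. Hence
$\varrho(\cdot,t)>\Lambda k$ on an interval of length $\gtrsim1/N$. Together with \eqref{e:exc}, this gives
$|I_\Lambda|\lesssim\Lambda^{-3}+N|U|$, which implies \eqref{e:level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1d}]
All the negative statements follow from Lemma \ref{l:nec}.

(1) Let $\alpha=\alpha(\rho)$ and fix $\frac13<\rho'<\rho$. We may assume that the $a_j$ are orthonormal in
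$\ell^2(S_N)$, that $\lambda_1\ge\lambda_2\ge\dots\ge0$, and that $\|\lambda\|_{\ell^\alpha}=1$. Then
$\lambda_j\le j^{\rho-1}$. Apply Proposition \ref{p:1d} to each block $2^i\le j<2^{i+1}$. This gives
\[
\Big\|\sum_j\lambda_j|\EE_Na_j|^2\Big\|_{L^3_tL^\infty_x}
\lesssim\sum_{2^i\le2N+1}2^{i(\rho-1)}\,2^i\Big(\frac N{2^i}\Big)^{\rho'}\lesssim N^\rho .
\]

(2) By Theorem \ref{t:adm}, the inequality \eqref{e:ONS} holds for $(p,q)=(3,3)$, $0<\rho\le1$ and
$\alpha=\alpha(\rho)$. Interpolate this with (1), giving the latter the weight $1-\frac3q$. Since
$1/\alpha(\rho)$ is affine in $\rho$, we obtain \eqref{e:ONS} in $L^3_tL^q_x$ with $\alpha=\alpha(\rho)$
for all $\frac13-\frac1q<\rho\le1$. An admissible pair with $q>3$ has $p<3$, so H\"older's inequality in
time completes the proof.
\end{proof}

\section{On the remaining range}

Our results do not decide \eqref{e:ONS} with $\alpha=\alpha(\rho)$ when $q>p_*$ and $\rho$ is small. The
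only obstacle to the full statement is the inequality for one function.

\begin{proposition}\label{p:equiv}
Let $(p,q)$ be admissible with $1<q<\infty$. The following are equivalent.
\begin{enumerate}
\item The inequality \eqref{e:conj} holds for every $\eps>0$.
\item The inequality \eqref{e:ONS} holds with $\alpha=\alpha(\rho)$ for every $0<\rho\le d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Testing (2) on a single function gives (1). Conversely, assume (1) and let $w=\rho/d$. We have $u,v<1$,
so Lemma \ref{l:tail} applies. For $V$ as in \eqref{e:dual}, the assumption says that
$\|\Gamma_V\|_{\CC^\infty}\lesssim N^\eps$. By \eqref{e:kyfan},
\[
\|\Gamma_V\|_{\CC^{1/w}}\lesssim N^{(d-\delta_0)w+\eps}+N^{dw}\lesssim N^\rho,
\]
provided that $\eps\le\delta_0w$.
\end{proof}

For $d\ge3$, the conjecture \eqref{e:conj} at $C$ contains the discrete restriction conjecture for
eigenfunctions on $\T^d$ at the critical exponent $\frac{2d}{d-2}$. As far as we know, that conjecture is
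open; see \cite{Pez}. We end with two consequences of Theorem \ref{t:main} in this direction, both obtained
by taking $p=\alpha=1$.

First, for $d\ge3$, part (1) at the point $C$ gives
\[
\|e^{it\Delta}P_{\le N}f\|_{L^2_tL^{\frac{2d}{d-2}}_x(\T^{d+1})}\lesssim N^{\frac1d+\eps}\|f\|_{L^2}.
\]
The exponent $\frac1d$ improves on the exponent $\frac2d$ of \cite{WZZ}. It also improves on
$\frac2{d+2}$, which follows from Theorem \ref{t:BD} and Bernstein's inequality.

Second, for $d\ge5$ the condition $\rho_0>\rho_1$ becomes $q>\frac{d-2}{d-4}$. By part (2), every function
$f$ with frequencies on the sphere $|n|=N\geq1$ satisfies
\[
\|f\|_{L^s(\T^d)}\lesssim N^{\frac{d-2}2-\frac ds}\|f\|_{L^2(\T^d)}\qquad\Big(s>\frac{2(d-2)}{d-4}\Big),
\]
with no factor $N^\eps$. Pezzi \cite{Pez} proved this for $s>\frac{2d}{d-4}$.

\end{document}
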